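# Coordinated Motion Planning: Optimal Makespan up to a Constant Factor in Densely Packed, Bounded Domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Multi-Agent Path Finding in a polyomino with one labeled agent per cell. Fekete, Kosfeld, Kramer, Neutzner, Rieck, and Scheffer obtained schedules of makespan $O((d+\mu)^2/\zeta)$ for simple polyominoes, where $d$ is the largest start–target distance, $\mu$ is the depth of the domain, and $\zeta$ is its bottleneck. Their bound is worst-case optimal when $\mu\in O(d)$.

We determine the optimal makespan of each individual instance up to a constant factor. Our results are (1) the formula $\Theta(d+\beta)$ for every feasible instance in every simple polyomino, where $\beta$ is the largest number of agents per edge that must cross a cut; (2) a deterministic constant-factor approximation for all polyominoes with a connected cover by $2\times2$ squares, including those with holes; (3) the worst-case optimal bound $O(d+d^2/\zeta)$ for the same domains, regardless of depth. The main tool is a congestion-plus-dilation theorem for Permutation Routing in arbitrary graphs of bounded degree.

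## 1 Introduction

In Multi-Agent Path Finding (MAPF), labeled agents move in parallel through a shared domain. They must reach their targets without collisions in as few steps as possible. Two obstacles to a fast schedule are evident: some agent may have far to go, and many agents may have to use the same passage. A full domain appears to add a third. An agent can then advance only by displacing others, and these displacements must be repaired later.

Demaine et al. [8] proved that only distance matters in a rectangle, where makespan $O(d)$ is always achievable. Fekete et al. [10] turned to simple polyominoes. They introduced the *bottleneck* $\zeta(P)$ and the *depth* $\mu(P)$, the largest distance of a cell from the boundary. They proved an upper bound of $O((d+\mu(P))^2/\zeta(P))$ and a worst-case lower bound of $\Omega(d+d^2/\zeta(P))$. They left open both deep domains with narrow passages and domains with holes.

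We close this gap, also in the presence of holes. A worst-case bound can still be far from the optimum of a given instance, so we prove more: in these domains, the third obstacle never costs more than a constant factor.

### 1.1 Our contributions

All our algorithms are deterministic and run in polynomial time.

- For every feasible instance in a simple polyomino, the optimal makespan is $\Theta(d+\beta)$, where $\beta$ is the cut bound. We compute a schedule of this makespan (Theorem 11).
- For polyominoes with a connected cover by $2\times2$ squares, with or without holes, we give a constant-factor approximation (Theorem 7). It extends to any number of agents (Corollary 10).
- For the same polyominoes, we achieve makespan $O(d+d^2/\zeta(P))$ (Theorem 14). This removes the depth from the main theorem of [10] and matches the lower bound given there.
- In any graph of bounded degree, we determine up to a constant factor how many matchings are needed to route a given permutation (Theorem 3).

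### 1.2 Related work

**Motion planning.** The closest results are those of [8, 10] described above. We reuse two of their ideas: realizing a circulation by rotations [8], and simulating swaps in overlapping $2\times2$ squares [10]. Guo and Yu [13] obtain small approximation ratios for random instances on grids, allowing regularly spaced obstacles. McManamon and Yu [16] bound the worst-case makespan on several graph classes by simulating matchings, and record the distance and cut lower bounds. Deligkas et al. [7] give a fixed-parameter algorithm for total travel length in discretized simple polygons. With empty cells allowed, the problem is NP-hard on grids already for a constant makespan [9]. Corollary 10 therefore cannot be improved to an approximation scheme unless P = NP.

**Routing via matchings.** Permutation Routing was introduced by Alon, Chung, and Graham [1]. Alpert et al. [2] treat convex pieces of the grid. Bansal, Günlük, and Shapley [4] give approximation algorithms for cycles, subdivided stars, and grids, the last with an additive term linear in the shorter side. They also observe that shifting all tokens of an $n$-cycle by one position takes $n-1$ matchings. Thus short paths of low congestion do not suffice in this model.

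**Packet routing.** Leighton, Maggs, and Rao [14] showed that packets on paths of congestion $C$ and length $D$ can be delivered in $O(C+D)$ steps. Srinivasan and Teo [19] showed how to select such paths. Packets may wait in buffers and displace nothing, so these results do not apply to a full domain. Our Lemma 5 adapts the random delays of [14], following the analysis of Rothvoß [18].

### 1.3 Preliminaries

We use the model of [10], extended to domains with holes.

**Domain.** A *polyomino* $P$ is a set of $n$ grid cells whose *dual graph* $G(P)$, which joins cells sharing a side, is connected. Its *boundary* consists of the grid edges with exactly one incident cell in $P$. It is *simple* if the boundary is a single simple cycle.

A *cut* is a grid path through the interior of $P$ between two boundary vertices. It is *trivial* if some boundary path of at most the same length joins its endpoints. The *bottleneck* $\zeta(P)$ is the minimum length of a non-trivial cut. In particular, a cut between different boundary components is non-trivial.

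We call $P$ *2-square-connected* if it is a union of at least two distinct $2\times2$ squares whose intersection graph is connected, where squares intersect if they share a cell. Among simple polyominoes with more than four cells, these are exactly the ones in which every instance is feasible [10, Section 2].

**Agents.** Unless stated otherwise, each cell holds one labeled agent. In a *transformation*, each agent stays or moves to an adjacent cell. No two agents may end in the same cell or exchange their cells. A *schedule* is a sequence of transformations, and its *makespan* is their number.

**Problem statement.** An *instance* assigns distinct target cells to the agents. We write $\mathrm{OPT}$ for the minimum makespan of a schedule that brings all agents to their targets. The *diameter* $d\ge1$ is the largest start–target distance in $G(P)$. The *cut bound* is
$$\beta=\max_{\emptyset\ne U\subsetneq P}\ \frac{\text{number of agents with exactly one of start and target in }U}{\text{number of edges of }G(P)\text{ leaving }U}.$$
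An edge carries at most one agent per step, so $\mathrm{OPT}\ge\max(d,\beta)$.

**Route systems.** An *arc* $e$ is an oriented edge, and $\bar e$ is its reverse. A family of walks has *cost* at most $T$ if each walk has length at most $T$ and each arc is traversed at most $T$ times in total.

A *flow* is an integer function $h$ on arcs with $h(\bar e)=-h(e)$, and $\|h\|$ denotes its maximum. The *net flow* of a family of walks counts the traversals of $e$ minus those of $\bar e$. The family is *balanced* if its net flow is zero.

A *route system* for a permutation $\pi$ of the vertices consists of a walk from $v$ to $\pi(v)$ for every $v$, and any number of additional closed walks, called *loops*. Its net flow is a *circulation*, i.e., it has net inflow zero at every vertex.

We need two consequences of bipartite matching theory. The first is immediate from Hall's theorem.

**Lemma 1.** *Let a finite set be partitioned into classes of size at most $s$. From any disjoint subsets of size at least $s$, we can select one element each so that no two selected elements share a class.*

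**Lemma 2.** *Let $h$ be a flow in a graph of maximum degree $\Delta$. Suppose that each vertex $x$ holds $b(x)\ge1$ agents, and that $b(x)$ plus the net inflow at $x$ is at least $1$. In $\Delta\|h\|$ steps, each moving an agent along at most one arc, we can move the agents so that every arc $e$ is traversed exactly $\max(h(e),0)$ times. If $b\equiv1$ and $h$ is a circulation, these steps are transformations.*

*Proof.* Take $\max(h(e),0)$ real copies of each arc $e$. Add dummy arcs from vertices of positive net inflow to vertices of negative net inflow until in- and out-degrees agree. Add dummy self-loops until all these degrees are $\Delta\|h\|$. By Kőnig's theorem, the result splits into $\Delta\|h\|$ sets, each with one incoming and one outgoing arc per vertex. Each set defines a step that sends one agent along each of its real arcs.

A vertex of nonnegative net inflow receives an agent whenever it sends one. A vertex of nonpositive net inflow sends an agent whenever it receives one. Hence the number of agents at each vertex changes monotonically and stays positive. For a circulation it stays constant, and no edge is used in both directions. ∎

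We refer to this operation as *pushing* the agents along $h$.

## 2 Routing along balanced walks

In this section, $G=(V,E)$ is any connected graph of maximum degree $\Delta$ with one agent per vertex, and all constants may depend on $\Delta$. A step exchanges agents along the edges of a matching. The trajectories of $T$ such steps form a balanced route system of cost at most $T$. We prove the converse up to a constant factor.

**Theorem 3.** *Given a balanced route system of cost at most $T$ for a permutation $\pi$, we can compute $O(T)$ matchings that realize $\pi$, in time polynomial in $|V|+T$.*

The idea is to send a sparse set of agents along their walks, timed so that opposite traffic on each edge nearly cancels. The other agents then need to give way only slightly, and returning them is a much cheaper instance of the same problem. We first treat the base case and the timing.

### 2.1 Route systems of constant cost

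A permutation is *local* if any two vertices on the same cycle of it have distance $O(1)$ in $G$. Such a permutation can be realized by $O(1)$ matchings. Indeed, surround each cycle by a ball of constant radius centered on that cycle. Color the balls with $O(1)$ colors so that equally colored balls are disjoint. Then process each color in parallel, using $O(1)$ swaps per ball.

The next lemma is a finite relative of results on the index map of topological full groups [15] and on ancilla removal for quantum cellular automata [11].

**Lemma 4.** *A permutation $\pi$ with a balanced route system of cost $R\in O(1)$ is a product of $O(1)$ local permutations, which can be computed in polynomial time.*

*Proof.* Let $X$ be the set of all *visits* of the walks and loops to vertices. A walk of length $\ell$ contributes $\ell+1$ visits, and a loop of length $\ell$ contributes $\ell$. Each vertex has at most $C=\Delta R+1$ visits. Let $\sigma$ be the permutation of $X$ that maps each visit to the next, where the last visit of the walk of $v$ is followed by the first visit of the walk of $\pi(v)$.

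A *marking* $M\subseteq X$ is a set of visits at distinct vertices. We identify marks with their vertices. Let $[\sigma,M]$ be the permutation of $V$ that maps each mark to the next mark on its $\sigma$-cycle and fixes all other vertices. A *run* is a mark together with the unmarked visits that follow it, or an entire unmarked cycle. Marking the first visit of each walk gives $[\sigma,M]=\pi$, with runs of size at most $r=12C$.

Pair each traversal of an arc with a traversal of its reverse. For each pair, form the transposition $(p\ q)$ of the two visits at which these traversals begin. These transpositions are disjoint. If $\tau$ is their product, then $\sigma\tau$ maps every visit to a visit at the same vertex. Hence $[\sigma\tau,M]$ is the identity for every marking $M$.

Color the transpositions with $O(1)$ colors so that two of the same color are more than $r$ apart in $G$. We multiply $\sigma$ by one color class at a time, and restore the bound $r$ on run sizes after each class. Throughout, consecutive visits remain at equal or adjacent vertices. It suffices to show that both operations change $[\sigma,M]$ by $O(1)$ local permutations.

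**Applying a color class.** No run meets two transpositions of the class. Replacing $\sigma$ by $\sigma\circ(p\ q)$ only rearranges the runs containing $p$ and $q$, so the new runs have size at most $2r$. If $p$ and $q$ lie in the runs of distinct marks $a$ and $b$, then $[\sigma,M]$ is multiplied by $(a\ b)$, and these marks have distance at most $2r$. Otherwise, only unmarked cycles are split off or spliced in, and $[\sigma,M]$ is unchanged. The total change is local.

**Restoring short runs.** For markings $M_1\subseteq M_2$, the following is immediate from the definition:

> $(*)$ Apart from fixed points, the cycles of $[\sigma,M_1]^{-1}[\sigma,M_2]$ consist of the marks of $M_2$ within one run of $M_1$.

On each $\sigma$-cycle with at least two marks, divide the marks into groups of two or three consecutive ones. Every remaining vertex forms a group of its own. The vertices of a group have at most $3C$ visits in total.

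Divide each $\sigma$-cycle with at least $3C$ visits into segments of $3C$ to $6C$ visits. By Lemma 1, we can select one visit per segment, using each group at most once. This gives a marking $N$ with runs of size at most $r$.

Obtain $M'$ from $M$ by deleting the marks at vertices used by $N$. Each group loses at most one mark, so the runs of $M'$ have size at most $6r$. Moreover, $M'\cup N$ is a marking. By $(*)$, each change in the sequence $M,\ M',\ M'\cup N,\ N$ is local. ∎

### 2.2 Timetables with nearly cancelling traffic

**Timetables.** A *timetable* with $m$ rounds divides each member of a family of walks into $m$ consecutive, possibly empty *pieces*. A member's *position* after round $j$ is the end of its first $j$ pieces. It is *under way* if these pieces form a nonempty proper prefix. We write $g_j$ for the net flow of all $j$-th pieces.

**Lemma 5.** *For all $\Delta$ and $\varepsilon\in(0,1)$, there is a constant $A$ with the following property. Consider a balanced family of walks of cost at most $T$, where $T\ge A$, in a graph of maximum degree $\Delta$. Suppose that no member repeats an arc. Then we can compute in polynomial time a timetable with $m\le T$ rounds such that*

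- *(a) the pieces of each round have cost at most $A$;*
- *(b) after each round, the members under way have distinct positions;*
- *(c) $\sum_j\|g_j\|\le\varepsilon T$.*

We use a special case of the deterministic local lemma of Chandrasekaran, Goyal, and Haeupler [6]. Consider events determined by independent variables. Suppose that each event shares variables with at most $D$ others and has probability at most $(3D+3)^{-2}$. If probabilities conditioned on partial assignments can be computed in polynomial time, then so can an assignment that avoids all events.

*Proof.* Set $K=\lceil24\Delta/\varepsilon\rceil$ and $\eta=K^{-2}$. Let $\Lambda$ be a multiple of $3$ that is sufficiently large in terms of $K$. Set $w=\Lambda^2/\eta$ and $L=w/\eta$, and let $A$ be sufficiently large in terms of all these constants. We (I) assign random times to all traversals, (II) fix the random choices, and (III) divide the walks into pieces.

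**Phase (I).** Let $W_0=KT$ and $W_{k+1}=\lceil\sqrt{W_k}\rceil$, up to the first index $\kappa$ with $W_\kappa\le\Lambda^2$. Then $W_\kappa>\Lambda$ and $W_k\ge16W_{k+1}$. Consequently,
$$\sum_{l\ge k}W_l\le2W_k,\qquad\sum_{k\ge1}W_k\le T,\qquad\sum_{k\ge1}W_k^{-1/4}\le\eta.$$

Each member $i$ receives a delay function $D_{i,k}$ for each *level* $k=0,\dots,\kappa$. All underlying random variables are independent, and those of level $k$ are uniform in $\{0,\dots,W_k-1\}$. The function $D_{i,0}$ is constant and given by one variable. For $k\ge1$, the function $D_{i,k}$ is given by one variable at each multiple of $W_k^2$ and is linear in between. The $u$-th traversal of member $i$ receives the time
$$2u+\sum_{k=0}^{\kappa}D_{i,k}(u).$$
The slope of $D_{i,k}$ has absolute value at most $1/W_k$. Consecutive traversals are therefore between $1$ and $3$ time units apart. All times lie in $[0,W_0+3T)$.

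For an integer $t$, let $E_k(e,t)$ be the expected number of traversals of $e$ during $[t,t+1)$, once the levels below $k$ have been fixed. Without its level-$0$ delay, every time lies in $[0,3T)$. Hence a traversal falls into $[t,t+1)$ with probability at most $1/W_0$, with equality for $3T\le t<W_0$. Since the family is balanced,
$$E_0(e,t)\le1/K\ \text{ for all }t,\qquad E_0(e,t)=E_0(\bar e,t)\ \text{ for }t\notin F,\tag{1}$$
where $F$ consists of the $6T$ integers in $[0,3T)\cup[W_0,W_0+3T)$.

**Phase (II).** For $k=0,\dots,\kappa-1$, we fix level $k$ so that
$$|E_{k+1}(e,t)-E_k(e,t)|\le W_{k+1}^{-1/4}\quad\text{for all }e,t.\tag{2}$$
Inductively, this gives $|E_k-E_0|\le\eta$, and thus $E_k\le1$.

Fix $e$ and $t$. As a function of level $k$, the value $E_{k+1}(e,t)$ has mean $E_k(e,t)\le1$. It is a sum of independent terms, one for each member that uses $e$. Each term is the conditional probability that a single traversal falls into $[t,t+1)$. The time of that traversal contains a variable of level $k+1$ with coefficient at least $1/2$, so the term is at most $2/W_{k+1}$. By the Chernoff bound, (2) fails for $(e,t)$ with probability at most $2\exp(-\sqrt{W_{k+1}}/6)$.

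To bound dependencies, call a traversal of $e$ *relevant* to $(e,t)$ if the already fixed part of its time lies in $(t-2W_k,t+1)$. No other traversal contributes. Every relevant traversal is certain to fall into $(t-2W_k,t+1+2W_k)$. As $E_k\le1$, there are at most $4W_k+1$ of them, and each depends on at most two variables of level $k$.

Conversely, a variable of level $k$ affects at most $2W_k^2$ traversals, each relevant to at most $2W_k+1$ pairs. Each failure event thus shares variables with $O(W_k^4)=O(W_{k+1}^8)$ others. For large $\Lambda$, the local lemma applies.

The terms above are multiples of $1/\prod_{l>k}W_l^2$, and this denominator is polynomial in $T$. We can compute the terms by enumeration, and the conditional distribution of their sum by dynamic programming. Hence (2) can be achieved in polynomial time.

Finally, set all variables of level $\kappa$ to zero. Compared with any other outcome, this changes each time by less than $\Lambda^2$. Let $N(e,I)$ be the resulting number of traversals of $e$ during a half-open interval $I$ with integer endpoints. Since $E_\kappa\le1$, we obtain for $|I|\ge w$ that
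$$\Bigl|N(e,I)-\sum_{t\in I\cap\mathbb Z}E_0(e,t)\Bigr|\le\eta|I|+\Lambda^2\le2\eta|I|.\tag{3}$$
In particular, $N(e,I)\le2|I|/K$.

**Phase (III).** Let $m=\lceil2KT/L\rceil$, so $mL\le3KT$ and $m\le T$. For $j=0,\dots,m$, we use the window $I_j=[jL,jL+w)$ to choose the $j$-th division point of each member.

A member with no traversal before $I_j$ is divided at its beginning. Otherwise, if it has no traversal after $I_j$, it is divided at its end. Each remaining member has at least $w/3$ traversals during $I_j$. At most $2\Delta w/K\le w/3$ traversals during $I_j$ enter any one vertex. By Lemma 1, we can select one traversal in $I_j$ for each remaining member so that the selected traversals enter distinct vertices. We divide directly after them, which proves (b).

In every case, traversals before $I_j$ precede the division point, and traversals after $I_j$ follow it. Round $j$ therefore uses only times in $[(j-1)L,jL+w)$, which proves (a).

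Let $J_j=[(j-1)L,jL)$. The number of traversals of $e$ in round $j$ differs from $N(e,J_j)$ by at most $w=\eta L$. By (1) and (3),
$$\sum_{j=1}^m\|g_j\|\le\sum_{j=1}^m\Bigl(6\eta L+\frac{|F\cap J_j|}{K}\Bigr)\le\frac{18T}{K}+\frac{6T}{K}\le\varepsilon T.\qquad∎$$

### 2.3 Route systems of arbitrary cost

We may assume that $|V|\ge6$, as otherwise every permutation is local.

**Clusters.** Partition $V$ into connected *clusters* with between $6$ and $s=5\Delta+6$ vertices. To do so, root a spanning tree and repeatedly remove a minimal rooted subtree with at least six vertices. Add any remainder to an adjacent cluster. Let $H$ be the adjacency graph of the clusters. Its degree is at most $\Delta'=s\Delta$.

An *$H$-system* for a permutation $\pi$ of $V$ consists of a walk in $H$ from the cluster of $v$ to that of $\pi(v)$ for every $v\in V$, and any number of loops in $H$. Contracting the clusters turns a balanced route system of cost $T$ into a balanced $H$-system of cost $O(T)$.

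Conversely, fix a spanning tree in each cluster and one edge of $G$ for each edge of $H$. Using these edges, a balanced $H$-system of constant cost lifts to a route system of constant cost. The net flow of the lift is a circulation supported on the chosen trees, so it is zero. Thus Lemma 4 also applies to $H$-systems.

We call a permutation *sparse* if it moves at most two vertices of each cluster.

**Lemma 6.** *A permutation $\pi$ with a balanced $H$-system of cost at most $T$ is a product of $q=4s+1$ sparse permutations, each with a balanced $H$-system of cost at most $4sT$.*

*Proof.* Divide each cycle of $\pi$ with at least $s$ vertices into segments of $s$ to $2s$ vertices. By Lemma 1, mark one vertex per segment, with at most one mark per cluster. Let $\pi'$ map each mark to the next mark on its cycle and fix all other vertices. Define runs as in Lemma 4; they have at most $4s$ vertices.

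Concatenate the walks along each run, turning unmarked cycles into loops, and keep the old loops. This preserves all traversals. It gives a balanced $H$-system of cost at most $4sT$ for the sparse permutation $\pi'$.

As in $(*)$, the cycles of $(\pi')^{-1}\pi$ are the runs. A cyclic shift is a product of two reflections, so this permutation is a product of two involutions that preserve every run. Color the transpositions of each involution greedily with $2s$ colors, so that equally colored ones touch no common cluster. This gives $4s$ sparse permutations.

Route each transposition along the concatenated walks between its two vertices in their run, once in each direction. These systems are balanced. Each old walk serves at most $2s$ transpositions of an involution, so their cost is at most $4sT$. ∎

*Proof of Theorem 3.* We prove the statement for $H$-systems. Set $\varepsilon=1/(8sq\Delta')$ and take $A$ from Lemma 5 for $\Delta'$ and $\varepsilon$. If $T<\max(A,2q)$, apply Lemma 4. Otherwise, realize the $q$ factors from Lemma 6 one after another. For each factor, we (I) compute a timetable, (II) execute it, and (III) return the displaced agents recursively.

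**Phase (I).** Call the agents moved by the factor *travellers*, and the others *fillers*. Split off closed subwalks as loops until travellers follow paths, fillers have empty walks, and no loop repeats an arc. This preserves balance and does not increase the cost. Give each loop a starting cluster, its *base*. Apply Lemma 5 to the paths and loops, with cost bound $4sT$.

Let $u_j(x)$ be the number of travellers' paths, plus the number of loops under way, whose position after round $j$ is the cluster $x$. At most two paths start in $x$, at most two end there, and at most one member under way is positioned there. Hence $u_j(x)\le5<|x|$.

**Phase (II).** We maintain the following invariant after round $j$. Each traveller is at the position of its path. Each loop under way has its own filler, its *carrier*, at its position. All other fillers are *idle*, so cluster $x$ holds $|x|-u_j(x)\ge1$ idle fillers.

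We plan round $j$ in $H$ as follows.

1. Travellers and current carriers follow their $j$-th pieces. A carrier that completes its loop becomes idle. Let $r(x)$ count the carriers released in $x$.
2. The idle fillers are pushed along $-g_j$.
3. Each loop that is under way after round $j$, but was not before, takes an idle filler at its base. This filler follows the loop's $j$-th piece. Let $o(x)$ count such loops based at $x$.

The net inflow of $g_j$ at $x$ is $u_j(x)-u_{j-1}(x)+r(x)-o(x)$. Step 2 therefore changes the number of idle fillers in $x$ from $|x|-u_{j-1}(x)+r(x)$ to $|x|-u_j(x)+o(x)$. Both numbers are positive, so Lemma 2 applies. Step 3 then finds enough fillers, and the invariant is restored.

The plan sends exactly $|x|$ agents to each cluster $x$. Assign them to its vertices arbitrarily, except that travellers receive their targets in the last round. Take the planned walks together with the loops that lie entirely within round $j$. They form an $H$-system for this assignment, with net flow $g_j-g_j=0$. By Lemma 5(a), its cost is constant. Lemma 4 thus realizes each round by $O(1)$ matchings, and the whole timetable by $O(T)$ matchings.

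**Phase (III).** Only the fillers remain to be returned. A carrier is released in the cluster where it was taken. Hence the walks of a filler from all executions of Step 2 concatenate to a walk from its original cluster to its current one. Together, these walks have net flow $-\sum_jg_j=0$. By Lemmas 2 and 5(c), their cost is at most
$$\Delta'\sum_j\|g_j\|\le\Delta'\varepsilon\cdot4sT=\frac{T}{2q}.$$
Their reversals form a balanced $H$-system for the remaining permutation, which we realize recursively.

For a suitable constant $a$, the number $f(T)$ of matchings is at most $a$ in the base case, and otherwise satisfies
$$f(T)\le aT+q\,f\bigl(\lfloor T/(2q)\rfloor\bigr).$$
By induction, $f(T)\le2aT$. There are $O(T)$ recursive calls, each taking polynomial time. ∎

## 3 Approximating the optimal makespan

We now return to polyominoes. Rotations allow us to drop the balance condition, and what remains can be optimized by linear programming.

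**Flow bound.** The *flow bound* $\varphi$ of an instance is the least integer $T$ with the following property. Each agent has a probability distribution on start–target paths of length at most $T$, and each arc is used by at most $T$ agents in expectation.

Shortening the trajectories of a schedule to paths shows that $\varphi\le\mathrm{OPT}$. Any choice of paths shows that $\varphi\le n$.

**Theorem 7.** *For any instance in a 2-square-connected polyomino, with or without holes, we can compute a schedule of makespan $O(\varphi)$ in polynomial time. In particular, $\mathrm{OPT}\in\Theta(\varphi)$.*

We first simulate matchings. For simple polyominoes, this was done in [10]. With holes, some dual edges may lie in no $2\times2$ square and need an extra argument.

**Lemma 8.** *In a 2-square-connected polyomino $P$, the swaps along any matching of $G(P)$ can be realized by $O(1)$ transformations.*

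*Proof.* Call an edge *wide* if it lies in a $2\times2$ square of $P$. A wide edge lies in a union of two overlapping $2\times2$ squares, and every permutation of such a union can be realized inside it in $O(1)$ steps [10, Section 2]. Each of these unions meets $O(1)$ others. The wide edges of a matching can therefore be handled in $O(1)$ parallel batches.

Let $D$ be the set of remaining matching edges. The wide edges form a connected spanning subgraph, so each edge of $D$ closes a cycle with wide edges. The symmetric difference of these cycles has even degrees, and its non-wide edges are exactly $D$. Give it an Eulerian orientation. Lemma 2 yields four transformations that together use each of its arcs once.

Suppose one of them, $\rho$, moves an agent from $u$ to $v$ with $uv\in D$. Then it moves the agent at $v$ along another edge, which is wide because $D$ is a matching. After $\rho$, the two agents thus occupy a wide edge. The wide edges that arise in this way are disjoint. We apply $\rho$, swap along these edges, and apply $\rho^{-1}$. This swaps exactly the edges of $D$ used by $\rho$. ∎

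Next we select paths. This follows Srinivasan and Teo [19], with a rounding argument in the style of Beck and Fiala [5].

**Lemma 9.** *In polynomial time, we can compute one start–target path per agent so that these paths have cost at most $3\varphi$.*

*Proof.* For each $T\le n$, the definition of $\varphi$ is a linear program, with one unit flow per agent in a time-expanded copy of $G(P)$. Solving it and decomposing the flows gives $\varphi$ and suitable weights on polynomially many paths.

Suppose that $k>0$ paths have weight strictly between $0$ and $1$. They belong to at most $k/2$ agents. Call an arc *heavy* if more than $2\varphi$ of these paths use it. There are fewer than $k/2$ heavy arcs. Hence some nonzero change of the $k$ weights preserves the total weight of every agent and of every heavy arc. Follow this change until a weight reaches $0$ or $1$, and repeat.

An arc keeps its weight while it is heavy, and gains at most $2\varphi$ afterwards. ∎

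*Proof of Theorem 7.* The net flow $h$ of the paths from Lemma 9 is a circulation with $\|h\|\le3\varphi$. Push all agents along $h$, using at most $12\varphi$ transformations.

Now assign to each agent the walk that retraces its motion so far and then follows its path. These walks form a route system of cost at most $15\varphi$ for the remaining permutation. Its net flow is $-h+h=0$. Theorem 3 gives $O(\varphi)$ matchings, which we realize by Lemma 8. ∎

**Corollary 10.** *In 2-square-connected polyominoes, the minimum makespan can be approximated within a constant factor for any number of agents.*

*Proof.* Filling the empty cells with dummy agents shows that $\mathrm{OPT}\in O(n)$. Ignoring labels, compute a fastest schedule that moves the agents onto the set of target cells. This is a maximum flow problem in a time-expanded network [20], and the result has makespan at most $\mathrm{OPT}$.

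The remaining task can be solved in $2\,\mathrm{OPT}$ steps, by undoing this schedule and running an optimal one. Fill the cells that are now empty with dummy agents whose targets are their own cells. The resulting instance has flow bound at most $2\,\mathrm{OPT}$. Apply Theorem 7 and delete the dummies. ∎

## 4 Geometric bounds on the makespan

By Theorem 7, bounding the makespan only requires short random paths that are well spread out. We construct such paths first in terms of the cut bound, and then in terms of the bottleneck. They serve only to bound $\varphi$ and need not be computed.

### 4.1 Optimal makespan based on cuts

**Theorem 11.** *Every feasible instance in a simple polyomino satisfies $\mathrm{OPT}\in\Theta(d+\beta)$. A schedule of this makespan can be computed in polynomial time.*

Shortest paths are unsuitable here, as they accumulate at reflex corners. We use hyperbolic geodesics, which keep away from the boundary.

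**Hyperbolic metric.** The interior $P^\circ$ of a simple polyomino is a conformal image of the unit disk. It inherits the metric $|dz|/(1-|z|^2)$, in which balls and half-planes are convex. Let $\delta(y)$ be the Euclidean distance from $y$ to the boundary of $P$. Lengths are Euclidean unless stated otherwise. We use two classical facts; see [17].

- **Koebe's estimate.** The hyperbolic density at $y$ lies between $1/(4\delta(y))$ and $1/\delta(y)$. Since $\delta$ is $1$-Lipschitz, a curve from $z$ of hyperbolic length $\rho$ has length at most $e^{4\rho}\delta(z)$, and $\delta$ stays within a factor $e^{4\rho}$ of $\delta(z)$ along it.
- **The Gehring–Hayman theorem** [12]. The hyperbolic geodesic between two points is at most an absolute constant times as long as any curve joining them in $P^\circ$.

The next lemma is a variant of the known separation property of hyperbolic geodesics; see [3]. We need a bounded family of separating curves that serves all geodesics at once. A *crosscut* is a simple curve through $P^\circ$ with both ends on the boundary. It divides $P^\circ$ into two open parts.

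**Lemma 12.** *For every $\rho>0$, there is a constant $K$ with the following property. Through each $z\in P^\circ$ there are at most $K$ crosscuts, each of length at most $K\delta(z)$, such that whenever the geodesic between two points comes within hyperbolic distance $\rho$ of $z$,*

- *one of the two points has hyperbolic distance at most $K$ from $z$, or*
- *one of the crosscuts separates the two points.*

*Proof.* Translate and scale so that $z=0$ and $\delta(z)=1$. Let $f$ map the unit disk conformally onto $P^\circ$ with $f(0)=0$.

We first show that every arc $I$ of the unit circle contains the end of a radius whose image has length bounded in terms of $|I|$. This is a standard length–area argument. Set $\psi(y)=1/(1+|y|)$ for $|y|\le R$, and $\psi(y)=0$ otherwise. The Cauchy–Schwarz inequality gives
$$\int_I\Bigl(\int_{1/2}^1\psi(f(re^{i\theta}))\,|f'(re^{i\theta})|\,dr\Bigr)^2d\theta\le\iint\psi^2\le2\pi\ln(1+R).$$
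The inner half of each radius has an image of length at most $e^4$. Some radius ending in $I$ therefore has an image of $\psi$-weighted length at most $e^4+\sqrt{2\pi\ln(1+R)/|I|}$. If $R$ is large in terms of $|I|$, this is less than $\ln(1+R)$, which is the weighted length needed to reach $|y|=R$. The image thus stays in $|y|<R$ and has length at most $(1+R)\ln(1+R)$.

In the disk, fix a hyperbolic half-plane disjoint from the closed hyperbolic ball $B$ of radius $\rho$ around $0$. Rotating it shows that there are constants $\rho'$ and $\alpha>0$ with the following property. Any two points at hyperbolic distance more than $\rho'$ from $0$, whose directions differ by less than $\alpha$, lie in a common half-plane disjoint from $B$. Their geodesic then misses $B$.

Divide the unit circle into constantly many equal arcs of length at most $\alpha/3$, and choose a radius as above for each. Two points whose directions differ by at least $\alpha$ are separated by a pair of these radii. The images of all such pairs are the required crosscuts. ∎

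**Proposition 13.** *Every instance in a simple polyomino satisfies $\varphi\in O(d+\beta)$.*

*Proof.* Identify cells with their centers and draw $G(P)$ with straight edges. All points of this drawing satisfy $\delta\ge1/2$. For each agent that has to move, let $\gamma$ be the hyperbolic geodesic from its start $a$ to its target $b$. By the Gehring–Hayman theorem, $\gamma$ has length $O(d)$.

Every $y\in\gamma$ satisfies $\delta(y)\in\Omega(1)$. To see this, apply Lemma 12 at $y$ with $\rho=1$. If $a$ or $b$ is hyperbolically close to $y$, the claim follows from Koebe's estimate. Otherwise, a crosscut of length $O(\delta(y))$ separates $a$ from $b$. It meets the drawing of $G(P)$ and reaches the boundary, so its length is at least $1/2$.

**Random paths.** Let $w(y)=\min(\delta(y),d)$, and choose $\xi$ uniformly in the disk of radius $1/2$ around the origin. Replace each $y\in\gamma$ by $y+\xi w(y)$, and connect the ends of this shifted curve to $a$ and $b$ by straight segments.

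The resulting curve lies in $P^\circ$ and has length $O(d)$, because $w$ is $1$-Lipschitz. It meets $O(d)$ closed cells. These cells induce a connected subgraph of $G(P)$, in which we choose a path from $a$ to $b$. It remains to show that the expected number of curves meeting a fixed cell is $O(d+\beta)$. Let this cell have center $z$, and set $r=\delta(z)\ge1/2$.

**The straight segments.** The segment at $a$ has a uniformly random direction. It meets the cell with probability $O(1/(1+|a-z|))$, and only if $|a-z|\le d+1$. Since starts are distinct cells, these probabilities sum to $O(d)$. The same holds for the targets.

**The shifted geodesics.** Suppose that $y'=y+\xi w(y)$ lies in the cell. Then $y$ and $y'$ have hyperbolic distance at most $1$, and $\delta(y')\ge\delta(y)/2\in\Omega(1)$. For $u\in[0,1]$, we have
$$\delta\bigl(y'+u(z-y')\bigr)\ge\max\bigl(u/2,\ \delta(y')-u\bigr)\ge\delta(y')/3.$$
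Hence $y$ lies in the hyperbolic ball $B$ around $z$ of some absolute constant radius $\rho$.

On $B$, we have $w\in\Theta(w(z))$. The part of $\gamma$ in $B$ is a single arc of hyperbolic length at most $2\rho$. Its length is both $O(r)$ and $O(d)$, so we can divide it into $O(w(z))$ parts of length at most $1$.

The shifted copy of a part starting at $y_0$ can meet the cell only if $|y_0+\xi w(y_0)-z|\le3$. This has probability $O(1/w(z)^2)$. Each agent thus contributes $O(1/w(z))$ to the expectation, and contributes only if its geodesic meets $B$.

If $r>d$, then $w(z)=d$. Only the $O(d^2)$ agents starting within distance $O(d)$ of $z$ can contribute, so the total is $O(d)$.

If $r\le d$, then $w(z)=r$, and we apply Lemma 12 at $z$. There are $O(r^2)$ agents with a start or target hyperbolically close to $z$. Each of the $O(1)$ crosscuts meets $O(r)$ edges of $G(P)$. Taking $U$ to be the set of cell centers on one of its sides shows that it separates start and target for $O(r\beta)$ agents. The total is $O((r^2+r\beta)/r)\subseteq O(d+\beta)$. ∎

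*Proof of Theorem 11.* The lower bound was noted in Section 1.3. For the upper bound, observe that a transformation of a full domain consists of rotations along cycles. No agent can therefore cross a bridge of $G(P)$. As the instance is feasible, no start–target path contains a bridge. Deleting all bridges thus leaves independent instances, each with flow bound $O(d+\beta)$ by Proposition 13.

Since $P$ is simple, all bounded faces of $G(P)$ are unit squares. Every remaining edge therefore lies in a $2\times2$ square. Each component is thus a single cell, a single $2\times2$ square, or 2-square-connected. Feasible instances of the first two kinds take at most two steps. We apply Theorem 7 to the others in parallel. ∎

### 4.2 Worst-case optimal makespan based on the bottleneck

We again allow holes.

**Theorem 14.** *For any instance of diameter $d$ in a 2-square-connected polyomino $P$, we can compute a schedule of makespan $O(d+d^2/\zeta(P))$ in polynomial time.*

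This is worst-case optimal. The term $d$ is a lower bound for every instance. For all $d\ge4$ and $2\le z\le d$, there are instances with bottleneck $z$ that require makespan $\Omega(d^2/z)$ [10, Section 3].

The proof rests on the fact that large squares can follow any path in $P$. For an integer $\lambda\ge1$ with $8\lambda\le\zeta(P)$, call a $2\lambda\times2\lambda$ square of cells in $P$ a *block*.

**Lemma 15.** *(a) Any two adjacent cells lie in a common block. (b) If two blocks $S,S'$ share a cell, then their bounding box contains a block $S''$ such that $S\cup S''$ and $S'\cup S''$ are rectangles.*

*Proof.* Call a grid path *monotone* if its length equals the $\ell_1$-distance of its endpoints. We use the following observation:

> $(**)$ If two boundary vertices are joined by a monotone grid path of length less than $\zeta(P)$ in the closed region $P$, then they are joined by a monotone boundary path.

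Indeed, split the path at its boundary vertices. Each part is a boundary edge or a trivial cut, and can be replaced by a boundary path that is no longer.

(a) By $(**)$, the side shared by the two cells cannot have both endpoints on the boundary. The cells therefore lie in a $2\times2$ square of $P$, which we grow into a block.

Let $R\subseteq P$ be a rectangle with side lengths between $2$ and $2\lambda$. Suppose that it can be extended by a column neither to the left nor to the right. Then each of its vertical sides contains a boundary edge, and hence a boundary vertex that is not a corner of $R$. Every monotone path between these two vertices passes through the interior of $R$. This contradicts $(**)$. The same argument applies to rows.

(b) If $S\cup S'$ is a rectangle, take $S''=S$. Otherwise, write $k=2\lambda$. By symmetry, we may assume that
$$S=[0,k]\times[b,b+k],\qquad S'=[a,a+k]\times[0,k],\qquad0<a,b<k.$$
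Their bounding box consists of $S\cup S'$ and the two disjoint rectangles $N^-=[0,a]\times[0,b]$ and $N^+=[k,k+a]\times[k,k+b]$. If one of these lies in $P$, we take the block in the corresponding corner of the box.

Suppose that neither does. Among the cells of $N^+$ outside $P$, take one with minimum coordinate sum, and let $p$ be its lower left corner. Among the cells of $N^-$ outside $P$, take one with maximum coordinate sum, and let $q$ be its upper right corner.

The rectangle spanned by $(a,b)$ and $p$ lies in $P$, as does the one spanned by $q$ and $(k,k)$. Thus $p$ and $q$ are boundary vertices, joined in $P$ by a monotone path through $(a,b)$ of length less than $4k\le\zeta(P)$.

Every monotone path from $q$ to $p$ stays in the open bounding box and leads from $N^-$ to $N^+$. It therefore meets the interior of $S\cup S'$, contradicting $(**)$. ∎

*Proof of Theorem 14.* By Theorem 7, it suffices to bound $\varphi$. If $\zeta(P)<8$, we use shortest paths. Each arc is then used only by the $O(d^2)$ agents that start within distance $d$ of it.

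Otherwise, set $\lambda=\min(d,\lfloor\zeta(P)/8\rfloor)$. As in the skeleton construction of [10], call the squares of a fixed $\lambda\times\lambda$ grid that lie in $P$ *tiles*. Every block contains a tile, and the tiles inside any rectangle of $P$ form a connected set.

Consider a shortest path of an agent that has to move. By Lemma 15(a), we can cover each of its edges by a block. Consecutive blocks share a cell. By Lemma 15(b), there is a simple path of adjacent tiles from a tile in the first block to a tile in the last, all within distance $O(d)$ of the start. This path has $O(d^2/\lambda^2)$ tiles.

Choose $i\in\{1,\dots,\lambda\}$ uniformly. Connect the cells in relative position $(i,i)$ of consecutive tiles by straight paths. Connect the start to the first of these cells within the first block, moving horizontally first. Connect the target to the last of these cells in the same way. The resulting walk has length $O(\lambda+d^2/\lambda)=O(d^2/\lambda)$, and we shorten it to a path.

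Fix an arc. It lies on the horizontal legs at the starts and targets of only $O(\lambda)$ agents. Any other use of the arc requires $i$ to match its row or column modulo $\lambda$. This has probability $1/\lambda$ for each of the $O(d^2)$ agents that start close enough. Hence
$$\varphi\in O(\lambda+d^2/\lambda)\subseteq O\bigl(d+d^2/\zeta(P)\bigr).\qquad∎$$

## 5 Conclusions and future work

In a densely packed simple polyomino, distance and cuts determine the optimal makespan up to a constant factor. In 2-square-connected polyominoes with holes, the flow bound does the same, and the worst-case ratio of makespan to diameter is $\Theta(1+d/\zeta(P))$.

**Holes.** The formula $\Theta(d+\beta)$ does not extend to domains with holes. Join two $k\times k$ rooms both by a short door of width two and by a corridor of width $k$ and length $k^2$. Exchanging the contents of the rooms has $d,\beta\in O(k)$. It takes $\Omega(k^2)$ steps, because either some agent passes through the corridor or all of them use the door.

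**Corridors of width one.** Theorem 7 also needs some hypothesis on the domain. Swapping two adjacent agents in the middle of a corridor of width one and length $\ell$ has $\varphi=1$, but takes $\Omega(\ell)$ steps. We do not know whether non-simple polyominoes with such corridors admit a constant-factor approximation. Our proof uses the domain only through Lemma 8, so it applies to any class of bounded-degree graphs in which matchings can be simulated efficiently in $O(1)$ steps.

**Permutation routing.** In a tree, every route system is balanced. Theorem 3 therefore gives a constant-factor approximation for routing via matchings on trees of bounded degree. For other graphs of bounded degree, it reduces the problem to finding a cheap balanced route system.

**Further questions.** Our constants are very large, and we have not tried to optimize them. It would be valuable to achieve makespan $O(d+\beta)$ with a small constant and without linear programming.
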